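\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cinv}{cinv}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\los}{los}
\DeclareMathOperator{\ros}{ros}
\DeclareMathOperator{\lcs}{lcs}
\DeclareMathOperator{\rcs}{rcs}
\DeclareMathOperator{\lsb}{lsb}
\DeclareMathOperator{\rsb}{rsb}
\DeclareMathOperator{\mak}{mak}
\DeclareMathOperator{\lmak}{lmak}
\DeclareMathOperator{\bInv}{bInv}
\DeclareMathOperator{\cinvLSB}{cinvLSB}
\DeclareMathOperator{\nest}{ne}
\DeclareMathOperator{\stat}{stat}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OP}{\mathcal{OP}}

\begin{document}

\title{Ordered Partitions of Sets, Nestings and $q$-Stirling Numbers}
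\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are $k!S(n,k)$ ways to split $\{1,\ldots,n\}$ into a sequence of
$k$ nonempty blocks. Ishikawa, Kasraoui and Zeng refined this count by two
multivariate product formulas, which settle several conjectures of
Steingr\'{\i}msson. We give a short self-contained proof of both formulas.
The idea is to replace the one troublesome term in the statistics by the
number of nestings, which does not depend on the order of the blocks.
The first formula then comes from inserting the letters one at a time,
and the second from the reflection $i\mapsto n+1-i$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\noindent{\bf MR Subject Classifications}: Primary 05A18; Secondary 05A15, 05A30.

\section{Introduction}

A \emph{partition} of $[n]=\{1,\ldots,n\}$ is a set of nonempty subsets,
its \emph{blocks}, such that each letter of $[n]$ lies in exactly one of
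them. Listing the blocks in some order gives an \emph{ordered partition}.
We write $\PP_n^k$ and $\OP_n^k$ for the sets of partitions and of ordered
partitions of $[n]$ with $k$ blocks, and we put
$\OP^k=\bigcup_n\OP_n^k$ and $|\pi|=n$ for $\pi\in\OP_n^k$.

If $B_1,\ldots,B_k$ are the blocks of $\pi\in\OP_n^k$, indexed so that their
minima increase, then $\pi=B_{\sigma(1)}-\cdots-B_{\sigma(k)}$ for a unique
$\sigma=\perm\pi$ in the symmetric group $S_k$. This identifies $\OP_n^k$ with
$S_k\times\PP_n^k$. In particular $|\OP_n^k|=k!S(n,k)$, where $S(n,k)$ is a
Stirling number of the second kind.

We use the notation
\[
[m]_{p,q}=p^{m-1}+p^{m-2}q+\cdots+q^{m-1},\qquad
[k]_{p,q}!=[1]_{p,q}\cdots[k]_{p,q},
\]
and omit $p$ when $p=1$. Carlitz's $q$-Stirling numbers $S_q(n,k)$ may be
defined by
\begin{equation}\label{eq:stirling}
\sum_{n\geq k}S_q(n,k)\,a^n=\frac{a^kq^{\binom k2}}{\prod_{m=1}^k(1-a[m]_q)}.
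\end{equation}

\begin{defn}[Steingr\'{\i}msson \cite{St}]
A statistic $\stat$ on ordered partitions is \emph{Euler-Mahonian} if
$\sum_{\pi\in\OP_n^k}q^{\stat\pi}=[k]_q!\,S_q(n,k)$ whenever $n\geq k\geq1$.
\end{defn}

Steingr\'{\i}msson conjectured that several statistics have this property.
Ishikawa, Kasraoui and Zeng \cite{IKZ} deduced the conjectures that involve
block inversions from two product formulas, recalled in
Theorem~\ref{thm:main} below. They obtained these formulas by the
transfer-matrix method, at the cost of two long determinant evaluations.

The simplest earlier proof that we know is the bijective one of Kasraoui
and Zeng \cite[Sections 4--7]{KZ2}, whose paper also settles the remaining
conjectures. That proof uses an encoding by path diagrams, an involution on
these diagrams, and a further bijection from unordered to ordered
partitions. Even for unordered partitions the result is not immediate. There
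it is due to Wachs and White \cite{WW} and to Ksavrelof and Zeng
\cite{KsZ}.

Our aim is to prove Theorem~\ref{thm:main} directly from the definitions,
with no paths, no determinants and no appeal to the unordered case. We show
that each statistic is a sum of elementary terms and of one further term
$\rho$, and that $\rho$ may be replaced by the number of nestings. After this
replacement the sum over the orderings of the blocks factors out, and what
remains is a product of independent choices. Since nestings are preserved by
the reflection $i\mapsto n+1-i$, this reflection does the work of the
involutions constructed in \cite{KsZ,KZ2}.

The tools are classical. Building a partition letter by letter with prescribed
openers and closers underlies Flajolet's encoding \cite{Fl}. It is used in
\cite{IKZ} to follow $\rho$, and in \cite{KZ1} to follow nestings.
Lemma~\ref{lem:count} is a form of a known result on the intertwining number
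\cite{ER,Pa,CCR}; see Remark~\ref{rmk:credit}. Our contribution is to connect
these ideas by passing from $\rho$ to nestings.

\section{Definitions and main results}

\subsection{Definitions}

The minimum of a block is its \emph{opener} and the maximum is its
\emph{closer}. Let $\pi\in\OP_n^k$ and $i\in[n]$. Among the blocks lying
strictly to the left of the block of $i$, let
\begin{itemize}
\item $\los_i$ count those whose opener is smaller than $i$;
\item $\lcs_i$ count those whose closer is smaller than $i$;
\item $\lsb_i$ count those whose opener is smaller than $i$ and whose closer
is bigger than $i$.
\end{itemize}
The numbers $\ros_i$, $\rcs_i$, $\rsb_i$ are defined in the same way with the
blocks strictly to the right. A symbol without its index denotes the sum over
$i\in[n]$; thus $\los=\los_1+\cdots+\los_n$.

Consider the pairs of blocks $(B,B')$ with $B$ to the left of $B'$. Let $\bInv$
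be the number of those with $\min B>\max B'$, and $\inv$ the number of those
with $\min B>\min B'$. So $\inv\pi$ is the inversion number of $\perm\pi$. Put
$\cinv=\binom k2-\inv$. The statistics of Steingr\'{\i}msson that concern us
are
\begin{align*}
\mak&=\ros+\lcs,\\
\lmak&=n(k-1)-\los-\rcs,\\
\cinvLSB&=k(k-1)+\lsb-\bInv.
\end{align*}

\subsection{Main results}

Following \cite{IKZ}, put
\begin{align*}
\phi_k(a;x,y,t,u)&=\sum_{\pi\in\OP^k}x^{(\mak+\bInv)\pi}\,y^{\cinvLSB\pi}\,
t^{\inv\pi}\,u^{\cinv\pi}\,a^{|\pi|},\\
\varphi_k(a;z,t,u)&=\sum_{\pi\in\OP^k}z^{(\lmak+\bInv)\pi}\,
t^{\inv\pi}\,u^{\cinv\pi}\,a^{|\pi|}.
\end{align*}
The result to be proved is Theorem 2.3 of \cite{IKZ}.

\begin{thm}[Ishikawa, Kasraoui and Zeng]\label{thm:main}
For every $k\geq0$,
\begin{align}
\phi_k(a;x,y,t,u)&=\frac{a^k(xy)^{\binom k2}\,[k]_{tx,uy}!}
{\prod_{m=1}^k(1-a[m]_{x,y})},\label{eq:main1}\\
\varphi_k(a;z,t,u)&=\frac{a^kz^{\binom k2}\,[k]_{tz,u}!}
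{\prod_{m=1}^k(1-a[m]_z)}.\label{eq:main2}
\end{align}
\end{thm}

For $k=0$ the only term comes from the empty partition, and all sides equal
$1$. From now on $k\geq1$.

Take $(x,y,t,u)=(q,1,1,1)$ and $(1,q,1,1)$ in \eqref{eq:main1}, take
$(z,t,u)=(q,1,1)$ in \eqref{eq:main2}, and compare with \eqref{eq:stirling}.
This gives the conjectures settled in \cite{IKZ}.

\begin{cor}
The statistics $\mak+\bInv$, $\cinvLSB$ and $\lmak+\bInv$ are Euler-Mahonian.
\end{cor}

\subsection{Consequence on partitions}

View a partition as an ordered one by listing its blocks by increasing openers.
Then $\PP_n^k$ is the part of $\OP_n^k$ where $\inv=0$, and $\bInv$ vanishes
there. The same three specializations, with $t=0$ instead of $t=1$, give the
known interpretations \cite{KsZ,WW}
\[
S_q(n,k)=\sum_{\pi\in\PP_n^k}q^{\mak\pi}
=\sum_{\pi\in\PP_n^k}q^{\binom k2+\lsb\pi}
=\sum_{\pi\in\PP_n^k}q^{\lmak\pi}.
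\]

\section{Proof of Theorem \ref{thm:main}}

\subsection{Rewriting the statistics}

Let $O$ and $C$ be the sets of openers and closers of $\pi\in\OP_n^k$.
Complements are taken in $[n]$. Put $N=(n-k)(k-1)$ and
\begin{gather*}
\alpha=\#\{(c,j): c\in C,\ j\notin C,\ c<j\},\qquad
\beta=\#\{(i,o): i\notin O,\ o\in O,\ i<o\},\\
\rho=\sum_{i\notin O}\rsb_i.
\end{gather*}

\begin{lem}\label{lem:rewrite}
On $\OP_n^k$ we have
\begin{align*}
\mak+\bInv&=\tbinom k2+\inv+\alpha+\rho,\\
\lmak+\bInv&=\tbinom k2+\inv+\beta+\rho,\\
\cinvLSB&=\tbinom k2+\cinv+N-\alpha-\beta-\rho.
\end{align*}
\end{lem}

\begin{proof}
By definition $\los_i=\lcs_i+\lsb_i$ and $\ros_i=\rcs_i+\rsb_i$. Also
$\inv=\sum_{i\in O}\ros_i$ and $\bInv=\sum_{i\in O}\rcs_i$, so that
\[
\rsb+\bInv=\inv+\rho.
\]
Next, $\lcs_i+\rcs_i$ is the number of closers smaller than $i$, while
$\los_i+\ros_i$ is $k-1$ minus the number of openers bigger than $i$.
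Summing over $i$ gives
\[
\lcs+\rcs=\tbinom k2+\alpha,\qquad
\los+\ros=n(k-1)-\tbinom k2-\beta=\tbinom k2+N-\beta.
\]
It remains to substitute these three relations into
\begin{align*}
\mak+\bInv&=(\lcs+\rcs)+(\rsb+\bInv),\\
\lmak+\bInv&=n(k-1)-(\los+\ros)+(\rsb+\bInv),\\
\cinvLSB&=k(k-1)+(\los+\ros)-(\mak+\bInv).\qedhere
\end{align*}
\end{proof}

\subsection{Ordered partitions and nestings}

For $i\notin O$, let $i^-$ be the largest letter smaller than $i$ in the block
of $i$. The map $i\mapsto i^-$ is a bijection from the non-openers to the
non-closers, and the pairs $(i^-,i)$ are the \emph{arcs} of $\pi$. A
\emph{nesting} is a pair of arcs with $l^-<i^-<i<l$. Let $\nest_i$ be the
number of nestings whose inner arc is $(i^-,i)$, and let
$\nest=\sum_{i\notin O}\nest_i$ be the total number of nestings.

We shall build partitions by inserting $1,2,\ldots,n$ in this order. Just
before $i$ is inserted, call the largest letter of each nonempty block its
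\emph{tip}. In terms of the finished partition, a letter $j<i$ is a tip at that
moment if and only if $j\in C$ or $j=l^-$ for some $l\geq i$. Hence, for
$i\notin O$:
\begin{itemize}
\item[$(*)$] \emph{Just before $i$ is inserted, the tips smaller than $i^-$ are
all the closers smaller than $i^-$, together with exactly $\nest_i$
non-closers.}
\end{itemize}

\begin{lem}\label{lem:exchange}
The statistics $\rho$ and $\nest$ have the same distribution on each class of
elements of $\OP_n^k$ with given $O$, $C$ and $\perm$.
\end{lem}

\begin{proof}
Fix a nonempty class and start from a row of $k$ empty blocks. Put each
$i\in O$ in the empty block dictated by $\perm$. Append each $i\notin O$ to any
\emph{available} block, that is, a nonempty block whose tip is not in $C$.
The $k$ letters of $C$ are then the $k$ closers, so this procedure produces
exactly the members of the class, each of them once. Whatever the earlier
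choices, the number of blocks available to $i$ is
\[
h_i=|O\cap[i-1]|-|C\cap[i-1]|.
\]

Number the available blocks $0,1,\ldots,h_i-1$ from right to left. Apart from
the block chosen for $i$, they are the blocks with opener smaller than $i$ and
closer bigger than $i$. So the chosen block has number $\rsb_i$. Now number
them instead by increasing tips. By $(*)$, the chosen block has number
$\nest_i$. Therefore $\rho$ and $\nest$ both have generating function
$\prod_{i\notin O}[h_i]_q$ on the class.
\end{proof}

\subsection{Generating function of partitions}

The statistics $\alpha$, $\beta$ and $\nest$ ignore the order of the blocks, so
they are defined on $\PP_n^k$.

\begin{lem}\label{lem:count}
We have
\[
\sum_{n\geq k}a^n\sum_{\PP_n^k}x^{\alpha+\nest}\,y^{N-\alpha-\beta-\nest}
=\prod_{m=1}^k\frac{a}{1-a[m]_{x,y}}.
\]
\end{lem}

\begin{proof}
This time fix only $n$ and the $k$-set $O\subseteq[n]$, with $1\in O$. Each
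$i\in O$ starts a new block, and each $i\notin O$ may be appended to any of the
$m_i=|O\cap[i-1]|$ existing blocks. Number these blocks $0,1,\ldots,m_i-1$ by
increasing tips, and let $r_i$ be the number of the chosen one. By $(*)$,
\[
r_i=\#\{c\in C:c<i^-\}+\nest_i.
\]
Since $i^-$ runs through the non-closers, $\sum_{i\notin O}r_i=\alpha+\nest$.
Moreover $\beta=\sum_{i\notin O}(k-m_i)$, so
$N-\beta=\sum_{i\notin O}(m_i-1)$. Thus
\[
x^{\alpha+\nest}\,y^{N-\alpha-\beta-\nest}
=\prod_{i\notin O}x^{r_i}y^{m_i-1-r_i},
\]
and summing over the choices gives $\prod_{i\notin O}[m_i]_{x,y}$.

Finally, choosing $n$ and $O$ amounts to choosing, for each $m\in[k]$, the
number $e\geq0$ of non-openers $i$ with $m_i=m$. These letters and the $m$-th
opener contribute $\sum_{e\geq0}a^{1+e}[m]_{x,y}^e=a/(1-a[m]_{x,y})$.
\end{proof}

\subsection{End of the proof}

By Lemma~\ref{lem:rewrite}, an element of $\OP_n^k$ contributes to $\phi_k$ and
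to $\varphi_k$, respectively, the terms
\begin{gather*}
(xy)^{\binom k2}(tx)^{\inv}(uy)^{\cinv}\cdot
a^n x^{\alpha+\rho}y^{N-\alpha-\beta-\rho},\\
z^{\binom k2}(tz)^{\inv}u^{\cinv}\cdot a^n z^{\beta+\rho}.
\end{gather*}
As $\inv$, $\cinv$, $\alpha$ and $\beta$ are constant on each class of
Lemma~\ref{lem:exchange}, we may replace $\rho$ by $\nest$ without changing the
sums. In each term the first factor then depends only on $\perm$, and the
second only on the underlying partition. So both sums factor over
$S_k\times\PP_n^k$. Using the elementary identity
$\sum_{S_k}p^{\inv}q^{\cinv}=[k]_{p,q}!$, we get
\begin{align*}
\phi_k&=(xy)^{\binom k2}[k]_{tx,uy}!\,
\sum_{n\geq k}a^n\sum_{\PP_n^k}x^{\alpha+\nest}y^{N-\alpha-\beta-\nest},\\
\varphi_k&=z^{\binom k2}[k]_{tz,u}!\,
\sum_{n\geq k}a^n\sum_{\PP_n^k}z^{\beta+\nest}.
\end{align*}
Lemma~\ref{lem:count} turns the first line into \eqref{eq:main1}.

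The reflection $i\mapsto n+1-i$ is an involution of $\PP_n^k$ that sends
nestings to nestings and exchanges openers with closers. It therefore
preserves $\nest$ and exchanges $\alpha$ with $\beta$. So $\beta$ may be
replaced by $\alpha$ in the second line, and Lemma~\ref{lem:count} with
$(x,y)=(z,1)$ gives \eqref{eq:main2}. \qed

\medskip

As an illustration, take $\pi=2\,4-1\,3\,6-5\,7$. Here $O=\{1,2,5\}$,
$C=\{4,6,7\}$, $\alpha=1$ and $\beta=2$. At the non-openers $3,4,6,7$ the
values of $\rsb_i$ are $0,1,1,0$, so $\rho=2$. Making the choices $0,1,1,0$ with
the second numbering of Lemma~\ref{lem:exchange} produces
$2\,7-1\,3\,4-5\,6$, which has two nestings. For this partition the numbers
$r_i$ are $0,1,2,0$, and their sum is $3=\alpha+\nest$.

\begin{rmk}
The order of the blocks was summed over only in the last step. Among the
ordered partitions with $\perm=\sigma$, the argument shows that
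$(\mak+\bInv,\ \lmak+\bInv,\ \cinvLSB)$ is distributed like
\[
\Bigl(\tbinom k2+\inv\sigma+\alpha+\nest,\ \
\tbinom k2+\inv\sigma+\beta+\nest,\ \
\tbinom k2+\cinv\sigma+N-\alpha-\beta-\nest\Bigr)
\]
on $\PP_n^k$. The reflection exchanges the first two entries and fixes the
third. Together with Lemma~\ref{lem:count}, this also proves the refinement of
Theorem~\ref{thm:main} given in \cite[Theorem 3.1]{KZ2}, where $\lmak$ appears
as $\mathrm{MAK}'$.
\end{rmk}

\begin{rmk}\label{rmk:credit}
The exponent of $y$ in Lemma~\ref{lem:count}, increased by $\binom k2$, is the
intertwining number of Ehrenborg and Readdy \cite{ER}. Parviainen
\cite[Section 4]{Pa} encodes partitions by what are essentially the numbers
$m_i-1-r_i$, and Can, Cherniavsky and Rubey \cite[Theorem 1]{CCR} express the
intertwining number in terms of nestings. If the arcs are read as rooks on a
staircase board, the proof of Lemma~\ref{lem:count} becomes the usual
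column-by-column count of $q$-rook theory \cite{GR}. Rook placements were
already applied to statistics on unordered partitions in \cite{WW}. None of
these results is assumed above.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{CCR} M. B. Can, Y. Cherniavsky and M. Rubey,
\emph{A geometric interpretation of the intertwining number},
Electron. J. Combin. \textbf{26}(2) (2019), P2.7; arXiv:1807.02156.

\bibitem{ER} R. Ehrenborg and M. Readdy,
\emph{Juggling and applications to $q$-analogues},
Discrete Math. \textbf{157} (1996), 107--125.

\bibitem{Fl} P. Flajolet,
\emph{Combinatorial aspects of continued fractions},
Discrete Math. \textbf{32} (1980), 125--161.

\bibitem{GR} A. M. Garsia and J. B. Remmel,
\emph{$Q$-counting rook configurations and a formula of Frobenius},
J. Combin. Theory Ser. A \textbf{41} (1986), 246--275.

\bibitem{IKZ} M. Ishikawa, A. Kasraoui and J. Zeng,
\emph{Statistics on ordered partitions of sets and $q$-Stirling numbers},
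arXiv:math/0605390, version of June 2006.

\bibitem{KZ1} A. Kasraoui and J. Zeng,
\emph{Distribution of crossings, nestings and alignments of two edges in
matchings and partitions}, Electron. J. Combin. \textbf{13} (2006), R33.

\bibitem{KZ2} A. Kasraoui and J. Zeng,
\emph{Euler-Mahonian statistics on ordered set partitions (II)},
J. Combin. Theory Ser. A \textbf{116} (2009), 539--563; arXiv:0712.1755.

\bibitem{KsZ} G. Ksavrelof and J. Zeng,
\emph{Nouvelles statistiques de partitions pour les $q$-nombres de Stirling de
seconde esp\`ece}, Discrete Math. \textbf{256} (2002), 743--758.

\bibitem{Pa} R. Parviainen,
\emph{Some bijections on set partitions}, arXiv:0710.1132.

\bibitem{St} E. Steingr\'{\i}msson,
\emph{Statistics on ordered partitions of sets}, arXiv:math/0605670.

\bibitem{WW} M. Wachs and D. White,
\emph{$p,q$-Stirling numbers and set partition statistics},
J. Combin. Theory Ser. A \textbf{56} (1991), 27--46.

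\end{thebibliography}

\end{document}
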